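# Gorenstein stable octic double planes: a short proof and a missing stratum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of Anthes' stratification of the moduli space of Gorenstein stable surfaces with $K_X^2=2$ and $\chi(\mathcal O_X)=4$. The proof uncovers a two-dimensional stratum that had been declared empty. There are 48 inhabited strata with 79 components, rather than 47 with 78.

## 1. Introduction

The first surfaces on the Noether line have $K_X^2=2$ and $\chi(\mathcal O_X)=4$. Their canonical models are double planes branched over octics with simple singularities [Ho]. Following the study of $K_X^2=1$ by Franciosi, Pardini and Rollenske [FPR], Anthes [An] extended this description to Gorenstein stable surfaces. He stratified their moduli space by the degree of the non-normal locus and by the elliptic singularities, and determined the components of the strata one by one with Macaulay2. Later work on other degenerations [ESU, AEHK] refers to his classification, and we know of no second proof.

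This article proves both the description by octics (Proposition 2.3, Theorem 3.1) and the stratification (Theorems 4.3 and 4.6) by hand. Two assertions of [An] have to be corrected on the way.

First, the octic
$$xy\,\bigl(x^2(y-z)^4+y^2(x-z)^4\bigr)=0\tag{1.1}$$
has singularities of type $J_{10}$ at $(1:0:0)$ and $(0:1:0)$, and ordinary quadruple points at $(0:0:1)$ and $(1:1:1)$. Its double cover lies in the stratum $\mathfrak N_{1122}$, which is empty according to [An, Theorem 4.8, Proposition A.10]. We show that this stratum is irreducible of dimension 2, and we confirm the dimension and the number of components of every other stratum. Second, the isomorphism with the moduli of octics in [An, Theorem 3.3] holds for the coarse spaces, but the stacks differ by the covering involution.

The simplification comes from looking at the *connected* components of the branch curve after blowing up its non-simple points. Certain lines and conics split off as connected components. They therefore persist under deformation, which explains why the components of a stratum are disjoint. An intersection formula for connected components classifies the octics with four non-simple points. For at most three such points, a single vanishing lemma gives irreducibility and dimension in all cases, and eight explicit octics give existence. No result of [An] is used.

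Several ideas are borrowed. The restriction to a canonical curve and the parity argument on it come from [An], as do the geometric description of the components and the idea of bounding the number of components of the branch curve from below. Deducing irreducibility from an $H^1$-vanishing is standard for equisingular families [GLS]. Testing a section on the subcurve that supports it is the method of [CFHR], and our presentation of the stack follows [AV].

Section 2 treats the surfaces, Section 3 the moduli space and Section 4 the strata. The appendix contains the explicit plane geometry. We do not revisit the birational and Hodge types computed in [An].

### 1.1. Notations and conventions

We work over $\mathbb C$. A *Gorenstein stable surface* is a connected projective semi-log-canonical surface whose canonical divisor is Cartier and ample. It is reduced, Cohen–Macaulay and nodal in codimension one. Those with $K_X^2=2$ and $\chi(\mathcal O_X)=4$ form a Deligne–Mumford stack $\mathcal M$ with coarse space $\mathfrak M$ [Ko].

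A plane curve $B$ is *half-log-canonical* if $(\mathbb P^2,\frac12B)$ is log-canonical. Such octics form an open set $U\subset|\mathcal O_{\mathbb P^2}(8)|$ [La, §9.5]. A double plane is semi-log-canonical exactly when its branch curve is half-log-canonical [AP, Lemma 2.3].

## 2. The geometry of the surfaces

### 2.1. The canonical linear system

**Lemma 2.1.** *Let $C=C_1\cup C_2$ be a reduced projective Gorenstein curve, where $C_1$ and $C_2$ have no common component. Then $\operatorname{length}(C_1\cap C_2)\equiv\deg\omega_C|_{C_1}\pmod 2$.*

*Proof.* Taking Euler characteristics in $0\to\omega_{C_2}\to\omega_C\to\omega_C|_{C_1}\to0$ shows that the length equals $\deg\omega_C|_{C_1}+2\chi(\mathcal O_{C_1})$. ∎

**Lemma 2.2.** *Let $V=V_1\cup V_2$ be a reduced projective scheme of pure dimension $n\in\{1,2\}$ whose two components have degree one for an ample invertible sheaf $L$ with $h^0(L)\ge n+1$. Suppose that $V_1\cap V_2$ has length at least 2 if $n=1$, and contains a reduced curve of degree at least 2 if $n=2$. Then $L$ is globally generated.*

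*Proof.* A section vanishing on one component vanishes on $V_1\cap V_2$, hence on the other component for degree reasons. So $n+1$ independent sections stay independent on each $V_i$. On the normalisation of $V_i$, the divisor of a non-zero section is a prime divisor $\Gamma$ of degree one, and it determines the section up to a scalar. For $n=1$, two independent sections thus have no common zero. For $n=2$, the other two sections stay independent on $\Gamma$, and the same argument applies there. ∎

**Proposition 2.3.** *If $X$ is a Gorenstein stable surface with $K_X^2=2$ and $\chi(\mathcal O_X)=4$, then $h^1(\omega_X)=0$, and $|K_X|$ defines a flat double cover of $\mathbb P^2$ branched over an octic.*

*Proof.* We have $h^0(K_X)\ge3$. We first show that $|K_X|$ has no base points.

Suppose that $X$ is reducible. It then has two components $X_1,X_2$ of degree one. Since $X$ is connected and Cohen–Macaulay, they meet along a curve $D$, which is generically reduced. Apply Lemma 2.1 to a general $C\in|mK_X|$, with $m$ large and odd. It gives $mK_XD\equiv m(m+1)\pmod2$. Hence $K_XD\geq 2$, and Lemma 2.2 applies.

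Suppose that $X$ is irreducible. Resolve $X$ and the base locus, and let $L$ be the pull-back of $K_X$ and $A$ the moving part. If $|K_X|$ had a fixed curve, then $LA=1$, and the index theorem would give $A^2=0$. The canonical image would be a curve of degree at least 2, so $A$ would be numerically divisible, contradicting $LA=1$.

By Bertini's theorem, a general $C\in|K_X|$ is therefore reduced. It is connected, and $\theta=\omega_X|_C$ satisfies
$$\theta^2=\omega_C,\qquad \deg\theta=2,\qquad h^0(\omega_C)=3.$$
At least two independent sections of $\theta$ extend to $X$, and it suffices to show that they have no common zero.

If $C$ is reducible, this follows from Lemma 2.1 and the proof of Lemma 2.2. If $C$ is integral and $p$ is a common zero, then $\mathcal F=\mathcal I_p\theta$ has $h^0\ge2$ and $\chi=-1$, so $\dim\operatorname{Hom}(\mathcal F,\omega_C)\ge3$. The pairing $H^0(\mathcal F)\times\operatorname{Hom}(\mathcal F,\omega_C)\to H^0(\omega_C)$ has no zero divisors. Hopf's lemma gives $h^0(\omega_C)\ge2+3-1$, a contradiction.

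Three general sections now define a finite map $\varphi\colon X\to\mathbb P^2$ of degree 2, which is flat because $X$ is Cohen–Macaulay. Thus $\varphi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-m)$ with $m>0$, and $\chi(\mathcal O_X)=4$ forces $m=4$. It follows that $h^0(\omega_X)=3$ and $h^1(\omega_X)=0$. ∎

### 2.2. The singularities

Let $p$ be a point of a reduced plane curve $B$. Choose affine coordinates $u,t$ centred at $p$ and give them weights $1,e_p$. We consider two kinds of points.

- A *quadruple point* has multiplicity $n_p=4$. Here we put $e_p=1$.
- A *$[3;3]$-point* has multiplicity $n_p=3$ and weighted order 6 for $e_p=2$ and a suitable line $T_p=\{t=0\}$, its *tangent*.

In both cases the part of lowest weight of the equation is a binary form of degree $n_p$ in $u^{e_p}$ and $t$. We call it the *principal part*.

We use the following standard local facts; see [BHPV, II.8], [AGV, Chapters 15–16] and [LR].

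1. The pair $(\mathbb P^2,\frac12B)$ is klt at $p$ exactly when $B$ is smooth or has a simple (ADE) singularity there. The remaining, *non-simple*, points are the $[3;3]$-points and the points of multiplicity at least 4.
2. A non-simple point is half-log-canonical exactly when it is a $[3;3]$-point or a quadruple point whose principal part has no root of multiplicity greater than 2.
3. The double cover then has an elliptic singularity, of degree 1 over a $[3;3]$-point and of degree 2 over a quadruple point. It is simply elliptic if all roots are simple, and a cusp otherwise.

We label these points $1,2$ in the simply elliptic case and $\bar1,\bar2$ in the cusp case.

### 2.3. The blown-up branch curve

Let $B$ be a reduced plane curve of degree $D$, and let $Z$ be a set of quadruple points and $[3;3]$-points of $B$. Blow up each $p\in Z$, and if $e_p=2$ also blow up the direction of $T_p$. Denote the resulting surface by $S$, the last exceptional curve over $p$ by $E_p$, and the strict transform of $B$ by $B'$.

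Put $F_p=E_p$ if $e_p=1$. Put $F_p=N_p+2E_p$ if $e_p=2$, where $N_p$ is the exceptional $(-2)$-curve. With $H$ the class of a line,
$$F_p^2=-e_p,\qquad F_pE_p=-1,\qquad K_S=-3H+\textstyle\sum F_p .$$

For $d,m_p\geq0$, the sections of $dH-\sum m_pF_p$ are the forms of degree $d$ with weighted order at least $e_pm_p$ at each $p$. This amounts to $\sum e_p\binom{m_p+1}2$ linear conditions, which are independent exactly when $H^1$ vanishes. Restriction to $E_p$ extracts the part of weight $e_pm_p$. In particular, $B'\cap E_p$ is the scheme of roots of the principal part.

Let $C\subset B$ be a subcurve of degree $d$ and multiplicities $m_p$. Its initial forms divide those of $B$, so its strict transform, also written $C$, has class $dH-\sum m_pF_p$. Hence
$$C\,(B'-C)=d(D-d)-\sum_{p\in Z}e_pm_p(n_p-m_p).\tag{2.1}$$
A summand is 0 if $m_p\in\{0,n_p\}$. It is 3 if $p$ is a quadruple point and $m_p$ is odd, and 4 in all other cases.

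Each point of $Z$ lowers the arithmetic genus by 6. So the number of connected components of $B'$ is at least
$$\chi(\mathcal O_{B'})=1-\tbinom{D-1}2+6|Z|.\tag{2.2}$$

A *special line* is a tangent $T_p$ that passes through a quadruple point of $Z$. A *special conic* is a conic with weighted order at least 2 at three $[3;3]$-points of $Z$.

**Lemma 2.4.** *Let $D=8$.*

*a) No three points of $Z$ are collinear, and no $T_p$ contains a second $[3;3]$-point of $Z$.*

*b) Every special curve $\Gamma$ is smooth and is a connected component of $B'$, with $\Gamma^2=-2$ and $K_S\Gamma=0$.*

*c) A connected component of $B'$ of degree at most 2 is special, or is a conic through four quadruple points.*

*Proof.* A line that is special or violates a) has local intersection numbers with $B$ adding up to at least 9, so it lies in $B$. If a line in $B$ contains $i$ $[3;3]$-points and $j$ quadruple points of $Z$, then (2.1) gives $4i+3j\le7$. Equality holds exactly when the line is a connected component of $B'$. This proves all assertions about lines.

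By a), the weighted orders of a line at three $[3;3]$-points add up to at most 2. A special conic is therefore smooth. It lies in $B$ because $18>16$, and it is a connected component by (2.1). The intersection numbers in b) follow from the classes.

Finally, a connected component of degree 2 has all $m_p\le1$, since two lines through $p$ are separated on $S$. So (2.1) reads $12=4+4+4$ with three $[3;3]$-points, or $12=3+3+3+3$ with four quadruple points. ∎

## 3. Remarks about the moduli space

Let $\widetilde U$ be the set of octic forms defining curves in $U$.

**Theorem 3.1.** *There is an isomorphism $\mathcal M\cong[\widetilde U/(\mathrm{GL}_3/\mu_4)]$. In particular, $\mathcal M$ is smooth, it is a $\mu_2$-gerbe over $[U/\mathrm{PGL}_3]$, and $\mathfrak M\cong U/\mathrm{PGL}_3$.*

*Proof.* Let $f\colon\mathscr X\to T$ be a family in $\mathcal M$. Since $h^1(\omega)=0$ on the fibres, $f_*\omega_{\mathscr X/T}$ is locally free of rank 3 and commutes with base change. By Proposition 2.3 and the fibrewise flatness criterion, it defines a flat double cover of a $\mathbb P^2$-bundle $P\to T$. The trace splits the algebra of this cover as $\mathcal O_P\oplus\mathcal L^{-1}$, where $\mathcal L$ has degree 4 on the fibres. The multiplication is a section $\sigma$ of $\mathcal L^2$ with half-log-canonical zero loci.

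Conversely, such a triple $(P,\mathcal L,\sigma)$ defines a double cover whose relative canonical sheaf is the pull-back of $\omega_{P/T}\otimes\mathcal L$. This is a family in $\mathcal M$, and its canonical map recovers the triple. As $\operatorname{Aut}(\mathbb P^2,\mathcal O(4))=\mathrm{GL}_3/\mu_4$, the triples form the stated quotient stack.

The scalars act transitively on the fibres of $\widetilde U\to U$, with stabiliser $\mu_8/\mu_4$. This gives the remaining assertions. ∎

The gerbe cannot be omitted, since a general octic has no automorphisms while its double cover has an involution.

The group $\mathrm{PGL}_3$ is connected and acts on $U$ with finite stabilisers. We may therefore study locally closed subsets of $\mathfrak M$ and their components on $U$, where all dimensions are larger by 8.

## 4. The stratification of the moduli space

Every $B\in U$ can be written as $B_1+2B_2$, with $B_1,B_2$ reduced and without common component. No non-simple point of $B_1$ lies on $B_2$, because $(\mathbb P^2,\frac12B_1)$ already fails to be klt there. So the isolated elliptic singularities of the double cover correspond to the non-simple points of $B_1$.

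**Definition 4.1.** The *stratum* $\mathfrak M_{n;1^{a_1}\bar1^{b_1}2^{a_2}\bar2^{b_2}}$ consists of the surfaces for which $\deg B_2=n$ and $B_1$ has exactly $a_i$ points labelled $i$ and $b_i$ points labelled $\bar\imath$. For $n=0$ we write $\mathfrak N$ instead of $\mathfrak M_{0}$. We put $k_i=a_i+b_i$.

The *pattern* of a reduced $B\in U$ is its labelled set of non-simple points, together with the pairs and triples that carry special curves, taken up to bijection.

**Proposition 4.2.** *The strata are locally closed. In a stratum of normal surfaces, the locus with a given pattern is closed.*

*Proof.* All these loci are constructible by Section 2.2. Consider a family $B_t$ in $U$ over a smooth pointed curve $(T,0)$. It suffices to show that the tuple $(n,\,k_1+k_2,\,k_2,\,b_1,\,b_2)$ can only increase lexicographically at $t=0$, and that for $n=0$ the pattern is constant if the tuple is.

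Clearly $n$ cannot decrease. If it is constant, the parts of multiplicity one form a family of reduced half-log-canonical curves, and we replace $B_t$ by this family. After a base change, the non-simple points of the general fibre are given by sections. Let $\Sigma$ be their reduced union, which is flat over $T$.

Let $\mathcal J$ be the multiplier ideal of half the total divisor on $\mathbb P^2\times T$. Its restriction to a fibre contains the multiplier ideal of that fibre, with equality for general $t$ [La, Theorems 9.5.1 and 9.5.35]. Hence
$$\mathcal J(\mathbb P^2,\tfrac12B_0)\subset\mathcal J\cdot\mathcal O_{\mathbb P^2\times0}\subset\mathcal I_{\Sigma_0}.$$
Since $B_0$ is reduced and half-log-canonical, the ideal on the left defines the reduced set of its non-simple points. So the sections have distinct non-simple limits, and $k_1+k_2$ cannot decrease.

Suppose that $k_1+k_2$ is constant. Quadruple points specialise to quadruple points, so $k_2$ cannot decrease. If it is also constant, then tangents and principal parts specialise, so double roots persist. This proves the semicontinuity. If the whole tuple is constant, all labels are preserved.

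In that case, for $n=0$, special curves specialise to special curves. For the converse, perform the blow-ups of Section 2.3 in the family. A special curve of $B_0$ is a connected component of $B_0'$. By properness, over a small disc it is the central fibre of a connected component of the total divisor $\bigcup B'_t$. The nearby fibres of this component have the same intersection numbers with $H$ and the $E_p$, so they are special too. ∎

### 4.1. The locus of normal surfaces

**Theorem 4.3.** *The inhabited strata of normal surfaces are those with $k_1+k_2\le3$, together with $\mathfrak N_{1112}$, $\mathfrak N_{1122}$ and $\mathfrak N_{2222}$. Each has pure dimension*
$$36-9a_1-10b_1-8a_2-9b_2 .$$
*Its irreducible components are the loci of constant pattern, and are pairwise disjoint. There are 38 such strata, with 69 components.*

The main step is the following lemma. Let $B\in U$ be reduced, and let $Z$ consist of at most three of its non-simple points. Write $B'=R+M$, where $R$ is the union of the special curves. At some of the points $p\in Z$ choose a double root $s_p\in E_p$, and let $\xi$ be the union of the subschemes $2s_p\subset E_p$.

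The curve $R$ is transversal to the $E_p$ and disjoint from $M$. So $\xi$ coincides with $M\cap E_p$ near $s_p$, and is a Cartier divisor on $M$.

**Lemma 4.4.** *We have $H^1(S,\mathcal I_\xi(M))=0$, except possibly when $Z$ consists of three $[3;3]$-points, a root has been chosen at each, and $\xi$ lies on a quintic $C\subset M$ with multiplicities $(2,2,2)$.*

*Proof.* By the sequence $0\to\mathcal O_S\to\mathcal I_\xi(M)\to\mathcal O_M(M-\xi)\to0$ and duality on $M$, the group is dual to $H^0(M,K_S|_M+\xi)$. Suppose that $\sigma$ is a non-zero section, and let $C$ be the union of the components on which it is not identically zero. Since $\sigma$ vanishes on $M-C$,
$$K_SC+\textstyle\sum\varepsilon_p\ \ge\ C\,(M-C).\tag{4.1}$$
Here $\varepsilon_p\le\min(2,m_p)$ is the intersection number of $C$ and $E_p$ at $s_p$, and $\varepsilon_p=0$ if no root was chosen. By (2.1), this says
$$d(11-d)\le\sum_{p\in Z}\gamma_p,\qquad \gamma_p=e_pm_p(n_p+1-m_p)+\varepsilon_p .\tag{4.2}$$
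The terms are bounded as follows.

| $m_p$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $[3;3]$-point: $\gamma_p\le$ | 0 | 7 | 10 | 8 | – |
| quadruple point: $\gamma_p\le$ | 0 | 5 | 8 | 8 | 6 |

*Case $d\le3$.* Every irreducible component $\Gamma$ of $C$ has $-K_S\Gamma=3\deg\Gamma-\sum e_pm_p(\Gamma)>0$. For lines and conics this holds because they are not special. For a cubic the sum is at most $4+2+2$.

If $\varepsilon_p=1$, then $s_p$ lies on both $C$ and $M-C$. So (4.1) forces $\varepsilon_p=2$ for some $p$. The plane curve $C$ then has a singular point with a repeated tangent, so it is a cuspidal cubic or a conic with a tangent line. In particular, $p$ is its only singular point. Moreover $e_p=1$, since a double root at a $[3;3]$-point requires a singularity $A_4$ or worse. Now (4.2) gives $24\le8+7+7$, which is false.

*Case $d=4$ or $7$.* The left side of (4.2) is 28, so two $[3;3]$-points have $m_p=2$. For $d=7$, the line $B-C$ would be tangent at both, contrary to Lemma 2.4.

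For $d=4$, put these points at $(1:0:0)$ and $(0:1:0)$, with tangents $y=0$ and $x=0$. Comparing weights shows that the equation of $C$ is a quadratic form in $xy$ and $z^2$. This form is also the initial form at both points, and its roots are simple because $C$ is reduced. So $\varepsilon_p\leq1$ at every $[3;3]$-point with $m_p=2$, and $\sum\gamma_p\le27$, a contradiction.

*Case $d=5$, $6$ or $8$.* The left side is $30$, $30$ or $24$, and $m_p=n_p$ if $d=8$. Hence (4.2) is an equality, $Z$ consists of three $[3;3]$-points, and all $\varepsilon_p=2$. For $d=5$ this is the stated exception.

For $d=6$ the conic $B-C$ is special, so $C=M$ and $2K_S+M\sim0$. For $d=8$ there is no special conic, so $C=M$ and $2K_S+M=2H-\sum F_p$ has $h^0=h^2=\chi=0$. In both cases $H^1(S,-K_S-M)=0$ by duality.

Equality in (4.1) means that $\sigma$ vanishes nowhere. Thus $\xi$ is the divisor of a section of $-K_S|_M$, and this section lifts to $S$. As $-K_SE_p=1$, the lift vanishes on each $E_p$. It is therefore a cubic with weighted orders at least $(3,3,3)$. Such a cubic is singular at the three points, so it is the triangle they span. But the triangle has weighted orders $(2,2,2)$. ∎

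Call a pattern with at most three points *admissible* if each $[3;3]$-point lies on at most one special line. By Lemma 2.4, only admissible patterns occur. For any pattern $\pi$ put $c(\pi)=9k_1+8k_2+r$, where $r=b_1+b_2$.

**Proposition 4.5.** *The octics with a given admissible pattern $\pi$ form a non-empty irreducible set of dimension $44-c(\pi)$.*

*Proof.* Let $\rho$ be the number of special curves in $\pi$. Let $\mathcal P$ parametrise the following data:

- points and tangents satisfying Lemma 2.4 a), whose special curves are exactly those prescribed by $\pi$;
- a point $s_p\in E_p$ for each label $\bar1$ or $\bar2$.

Each special curve determines one tangent from the other data. So $\mathcal P$ is irreducible of dimension $3k_1+2k_2-\rho+r$. A point of $\mathcal P$ determines $S$, $R$, $\xi$ and the class $M=8H-\sum n_pF_p-R$. Since $MR=K_SR=0$ and $R^2=-2\rho$, Riemann–Roch gives
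$$\chi(\mathcal I_\xi(M))=45-12k_1-10k_2+\rho-2r .$$

Let $I$ be the set of pairs consisting of a point of $\mathcal P$ and a member of $|\mathcal I_\xi(M)|$, such that the plane octic obtained by adding $R$ is reduced, half-log-canonical and of multiplicity $n_p$ at each marked point. It is open in the subscheme of $\mathcal P\times|\mathcal O(8-\deg R)|$ defined by the linear conditions of Section 2.3 and the $2r$ conditions imposed by $\xi$. Every component of $I$ therefore has dimension at least
$$\dim\mathcal P+\chi(\mathcal I_\xi(M))-1=44-c(\pi).$$
Over the open set where the conditions are independent, $I$ is open in a projective bundle of exactly this dimension. By Lemma 4.4, this accounts for all of $I$ apart from the exceptional case.

In the exceptional case $44-c(\pi)=14$. We show that the exceptional octics depend on at most 13 parameters, so that they form no component. The points and tangents contribute at most 9. The cubic residual to the quintic $C$ has weighted orders $(2,2,2)$, so it moves in a $\mathbb P^3$. It remains to see that $C$ is determined by the root $s_p$ at the first point.

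Otherwise, subtracting two equations would give a quintic with weighted orders at least $(5,4,4)$. There is no special conic, since by Bézout's theorem it would lie in $C\subset M$. Hence there are distinct smooth conics with weighted orders $(2,2,1)$ and $(2,1,2)$. Each meets the new quintic with total multiplicity at least $5+4+2$, so both lie in it. The residual line passes through all three points, which is impossible.

Thus $I$ is empty or irreducible of dimension $44-c(\pi)$. Lemma A.3 gives an element of $I$ when $\pi$ consists of three cusps. Forgetting roots and points gives one for every other admissible pattern.

The map $I\to U$ has finite fibres, and its image contains all octics with pattern $\pi$. Any other octic in the image has more non-simple points or more cusps, so its pattern $\pi'$ has $c(\pi')>c(\pi)$. Such octics form a set of dimension at most $44-c(\pi')$, by the above and by Proposition A.1. The octics with pattern $\pi$ are therefore dense in the image. ∎

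*Proof of Theorem 4.3.* Propositions 4.5 and A.1 list the patterns that occur, and show that each gives an irreducible locus of the stated dimension. By Proposition 4.2 these loci are closed in their strata. They are therefore the irreducible components, and they are disjoint.

It remains to count. For degrees $12$ or $111$, the special curve is present or absent. For $122$, the tangent passes through neither or one of the quadruple points. This gives two patterns if these points have the same label, and three otherwise. For $112$, each tangent may pass through the quadruple point. This gives three patterns if the $[3;3]$-points have the same label, and four otherwise.

| degrees | $\emptyset$ | 1, 2 | 11, 22 | 12 | 222 | 122 | 112 | 111 | 2222 | 1122 | 1112 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| strata | 1 | 4 | 6 | 4 | 4 | 6 | 6 | 4 | 1 | 1 | 1 |
| components | 1 | 4 | 6 | 8 | 4 | 14 | 20 | 8 | 1 | 1 | 2 |

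The totals are 38 and 69. ∎

### 4.2. The loci of non-normal surfaces

**Theorem 4.6.** *Exactly ten strata of non-normal surfaces are inhabited. They are irreducible, of the following dimensions.*

| $n$ | 1 | 1 | 1 | 1 | 1 | 1 | 2 | 2 | 3 | 4 |
|---|---|---|---|---|---|---|---|---|---|---|
| labels | $\emptyset$ | $1$ | $\bar1$ | $2$ | $\bar2$ | $11$ | $\emptyset$ | $2$ | $\emptyset$ | $\emptyset$ |
| dimension | 21 | 12 | 11 | 13 | 12 | 3 | 11 | 3 | 6 | 6 |

*Altogether, $\mathfrak M$ has 48 inhabited strata with 79 components.*

*Proof.* Let $W$ be the family of reduced half-log-canonical curves $B_1$ of degree $8-2n$ with the given labels. The pairs with $B_1+2B_2\in U$ form an open subset of $W\times|\mathcal O(n)|$. It surjects onto $W$, since $B_2$ may be taken smooth and transversal to $B_1$. So the stratum is inhabited and irreducible whenever $W$ is, and has dimension $\dim W+\frac12n(n+3)-8$. Proposition A.2 describes all $W$. ∎

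## 5. Further remarks

**Remark 5.1.** The argument sketched for [An, Proposition A.10] intersects the octic with the conic through the four points that is tangent at one $[3;3]$-point. For (1.1) this conic is the line pair $y(x-z)=0$. Exactly one of its lines lies in the octic, and no contradiction results.

**Remark 5.2.** The surfaces in $\mathfrak N_{1122}$ are birationally ruled over elliptic curves. In the notation of Proposition A.1, $xy$ equals $G_0G_1$ up to a square. So the double plane is birational to the pull-back of the pencil of rational cubics $s=G_0/G_1$ to the curve $w^2=s\,\Phi(s,1)$. The appearance of pencils in Proposition A.1 agrees with de Franchis' classical description of irregular double planes.

## Appendix A. Plane curves of small degree

Let $P_1,P_2,P_3$ be the coordinate points $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, and let $P_4=(1:1:1)$. Put
$$Q=xy+yz+zx,\qquad Q_1=Q-2yz,\quad Q_2=Q-2zx,\quad Q_3=Q-2xy .$$

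**Proposition A.1.** *A reduced octic with at least four non-simple points has exactly four. They are quadruple points or $[3;3]$-points whose principal parts have simple roots. Up to projectivity, the points are $P_1,\dots,P_4$ and the equation is $R\cdot\Phi(G_0,G_1)$, where $\Phi$ is a binary form of degree $j$ and the data are given by one of the following rows.*

| labels | tangents | $R$ | $G_0,\ G_1$ | $(d;m_1,\dots,m_4)$ | $j$ |
|---|---|---|---|---|---|
| 2222 | none | $1$ | $x(y-z),\ y(x-z)$ | $(2;1,1,1,1)$ | 4 |
| 1122 | $y,\ x$ at $P_1,P_2$ | $xy$ | $x(y-z)^2,\ y(x-z)^2$ | $(3;1,1,1,2)$ | 2 |
| 1112 | $y-z,\ z-x,\ x-y$ at $P_1,P_2,P_3$ | $(y-z)(z-x)(x-y)$ | $(y-z)Q_1^2,\ (z-x)Q_2^2$ | $(5;2,2,2,1)$ | 1 |
| 1112 | $y,\ x,\ x+y-2z$ at $P_1,P_2,P_4$ | $xy(xy-z^2)$ | $xy(x+y-2z)^2,\ (xz+yz-2xy)^2$ | $(4;1,1,2,2)$ | 1 |

*Each row is a single pattern $\pi$, and gives a non-empty irreducible family of octics of dimension $j+8=44-c(\pi)$.*

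*Proof.* The $\delta$-invariants of a reduced octic with $\nu$ irreducible components add up to at most $20+\nu\le28$. A non-simple point has $\delta\ge6$, and $\delta\ge10$ if its multiplicity is at least 5. So there are exactly four non-simple points. A point of multiplicity at least 5 would force $B$ to consist of eight lines, but three points of multiplicity at least 4 require nine lines. Hence Section 2.3 applies, and $B'$ has at least four connected components by (2.2).

*The configurations.* Four quadruple points give the first row. Otherwise, Lemma 2.4 shows that every connected component of degree at most 2 is special.

Suppose that all four points $p_i$ are $[3;3]$-points. There is no special line, so $B$ consists of four special conics $C_i$, with $p_i\notin C_i$. Any two are bitangent, so their pencil contains the double line through the points of contact. With suitably scaled equations $\ell_{ij}$ of the lines $p_ip_j$,
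$$C_1=C_4+\ell_{23}^2,\qquad C_2=C_4+\ell_{13}^2 .$$
The pencil of $C_1$ and $C_2$ is then spanned by $\ell_{23}^2-\ell_{13}^2$ and $\ell_{34}^2$. Both are singular at $p_3$, hence so is $C_1$, a contradiction.

There remain the cases with one, two or three $[3;3]$-points. There are at most three special lines and at most one special conic. If the conic is present, there are at most two special lines, since three tangents of a conic are never concurrent. So the degrees of the connected components are $(1,1,1,5)$, $(1,1,2,4)$ or $(1,1,3,3)$. The first two give the configurations of the third and fourth rows.

For $(1,1,3,3)$, formula (2.1) reads $15=4+4+4+3$ for each cubic, so both cubics pass through all four points. Suppose that there is a third $[3;3]$-point $p$, which then lies on neither line. One cubic has $m_p=2$, so it consists of $T_p$ and a special conic. But there is no special conic. Thus there are two points of each kind.

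If a quadruple point lay on exactly one special line, one cubic would be singular there and would meet that line with total multiplicity at least $2+2$. So both special lines pass through the same quadruple point. This is the configuration of the second row.

*The equations.* In each row $B'-R\sim jA$, where $A=dH-\sum m_iF_{P_i}$ has $A^2=0$. By inspection, $G_0$ and $G_1$ are coprime forms giving sections of $A$. Their intersection number at $p$ is at least $e_pm_p^2$, with equality only if they have no common zero on $E_p$. Since $\sum e_pm_p^2=d^2$, equality holds everywhere and they meet nowhere else in the plane. As $AN_p=0$, they have no common zero on $N_p$ either.

They therefore define a morphism $S\to\mathbb P^1$. Some $m_p$ equals 1, so $E_p$ is a section and the fibres are connected. Hence the sections of $jA$ are the forms $\Phi(G_0,G_1)$.

*The roots.* The curve $B'-R$ consists of distinct reduced fibres and is disjoint from $R$. A multiple root can thus only be one of the two ramification points of a map $E_p\to\mathbb P^1$ of degree $m_p=2$. Both of these lie on non-reduced members of the pencil:

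- in the second row, on $G_0$ and $G_1$;
- in the third row, on two of $G_0$, $G_1$ and $(x-y)Q_3^2$;
- in the fourth row, on $G_1$ and on one of $G_0$ and $G_0-G_1=(xy-z^2)(x-y)^2$.

So all roots are simple.

Conversely, by Bertini's theorem a general $\Phi$ gives a reduced octic with the prescribed four points. Only finitely many projectivities preserve $\{P_1,\dots,P_4\}$, which gives the dimension. ∎

The curve (1.1) is the case $\Phi=G_0^2+G_1^2$ of the second row. Its principal parts at $P_1,\dots,P_4$ are
$$y(y^2+z^4),\quad x(x^2+z^4),\quad xy(x^2+y^2),\quad (x-z)^4+(y-z)^4 .$$
It is reduced, because its sextic factor meets $x=0$ only at the isolated singularities $P_2$ and $P_3$.

**Proposition A.2.** *A reduced half-log-canonical curve of degree 2, 4 or 6 with a non-simple point is either a quartic with label $2$, or a sextic with labels $1$, $\bar1$, $2$, $\bar2$ or $11$. These six families are non-empty and irreducible, of dimensions $6$ and $18,17,19,18,9$, respectively. The curves with no non-simple point form a dense open set in each degree.*

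*Proof.* Let $k$ be the number of non-simple points. By (2.2), a conic has $k=0$, a quartic has $k\le1$, and a sextic has $k\le2$. A quartic with $k=1$ has four connected components, so it consists of four concurrent lines.

A sextic with $k=2$ has at least three connected components. None is a line, since 5 is not a sum of two of the numbers $0,3,4$. So there are three conics, each with all $m_p\le1$, and (2.1) reads $8=4+4$. Both points are therefore $[3;3]$-points. The line joining them is not a tangent, for it would then lie in all three conics.

In suitable coordinates the sextic is thus a cubic form in $xy$ and $z^2$. This form is the principal part at both points, and its roots are simple because the curve is reduced. A general cubic form does occur, so the family is irreducible of dimension $6+3$.

For sextics with $k=1$, put the point at $P_3$, with tangent $y=0$ if it is a $[3;3]$-point. The conditions are monomial. They define a linear system of dimension 17 for a quadruple point and 15 for a $[3;3]$-point, in which every binary form $P$ occurs as the part of lowest admissible weight. The forms with a multiple root are an irreducible hypersurface. Moving the point and tangent gives four irreducible families of the stated dimensions.

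Let $P$ be general, or general among the forms with a double root. The sextics whose lowest part is a multiple of $P$ include $z^2P(x,y),\,x^6,\,y^6$ in the first case, and $P(x^2,yz),\,y^6$ in the second. Their only base point is $P_3$, so a general one is smooth elsewhere.

The last assertion holds because being klt is an open condition. ∎

**Lemma A.3.** *Every admissible pattern consisting of three cusps is realised by a reduced half-log-canonical octic.*

*Proof.* There are eight such patterns. Put
$$v=y(x+z),\qquad g=(x+y)(xy+z^2),$$
$$F=xQ_2Q_3+yQ_3Q_1+zQ_1Q_2,\qquad G=(x-y)(y-z)(z-x)+\sqrt5\,xyz .$$
The points are $P_1,P_2,P_3$, with the $[3;3]$-points listed first. In each principal part, given up to a constant, $t$ stands for the equation of the tangent at that point.

| pattern | tangents | octic | principal parts at $P_1;\ P_2;\ P_3$ |
|---|---|---|---|
| $\bar2\bar2\bar2$ | none | $QQ_1Q_2Q_3$ | $(y^2-z^2)^2$, and cyclically |
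| $\bar1\bar2\bar2$ | $y+z$ | $x(x+y)QQ_1(Q_1-2z^2)$ | $(t+z^2)(t-z^2)^2$; $x(x+z)(x-z)^2$; $x(x-y)(x+y)^2$ |
| $\bar1\bar2\bar2$, one line | $y$ | $y(x-y)\prod_\pm\bigl(y(x\pm z)^2+xz^2\bigr)$ | $t(t+z^2)^2$; $(x^2-z^2)^2$; $y(x-y)(x+y)^2$ |
| $\bar1\bar1\bar2$ | $y+z,\ x+z$ | $(x+y)Q(Q+2z^2)\bigl(x^2(y+z)+y^2(x+z)\bigr)$ | $(t-z^2)(t+z^2)^2$ twice; $(x^2+y^2)(x+y)^2$ |
| $\bar1\bar1\bar2$, one line | $y,\ x+z$ | $y(x-y)(4v+z^2)\bigl((v+xz)^2+4x^2v\bigr)$ | $t(4t+z^2)^2$; $(4t+z^2)(t+z^2)^2$; $y(x-y)(x+y)^2$ |
| $\bar1\bar1\bar2$, two lines | $y,\ x$ | $xy\,g\,(g+xyz)$ | $t(t+z^2)^2$ twice; $xy(x+y)^2$ |
| $\bar1\bar1\bar1$, conic | $y+z,\ z+x,\ x+y$ | $Q(Q-x^2)(Q-y^2)(Q-z^2)$ | $(t-z^2)(t-2z^2)^2$, and cyclically |
| $\bar1\bar1\bar1$ | $y-z,\ z-x,\ x-y$ | $FG$ | $(t+\sqrt5z^2)(t-\sqrt5z^2)^2$, and cyclically |

The last column is read off factor by factor. In the last row, for instance, $Q_1,Q_2,Q_3$ have initial forms $2z,\ z^2+t,\ z^2-t$ at $P_1$, so $F$ and $G$ have initial forms $5z^4-t^2$ and $\sqrt5z^2-t$. The three tangents in this row are concurrent, so there is no special conic.

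The first seven octics are reduced. Indeed, once $g$ is written as a product, their factors are distinct and irreducible. Each is a polynomial in one of the variables with coprime coefficients, and is either linear or quadratic with non-square discriminant.

The restriction of $FG$ to the tangent $x=y$ is $\sqrt5\,x^6z(5z-2x)$. A repeated irreducible factor would therefore meet this line only at $P_3$. Its initial form there would be $t-\sqrt5x^2$, so it would be a conic tangent to the line. By symmetry it would touch all three concurrent tangents, which is impossible.

All eight curves are thus reduced, and each has a principal part with a double root. By Proposition A.1 none has a fourth non-simple point. So all are half-log-canonical, with the stated patterns. ∎
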